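\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thermal leptogenesis at TeV scale reheating temperatures in the $E_6$ inspired SUSY models with custodial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $U(1)_N$ extensions of the minimal supersymmetric standard model (MSSM) with a custodial $\tilde Z_2^H$ symmetry, the lightest right--handed neutrino $N_1$ can decay into an exotic lepton doublet and an inert Higgs doublet. Earlier estimates treated these doublets as massless and obtained the observed baryon asymmetry for an $N_1$ mass $M_1\simeq10^5-10^6$ GeV. We show that scatterings mediated by the heavier right--handed neutrino erase the asymmetry at the parameter points quoted there. We then keep the exotic masses, in the supersymmetric limit, and derive a closed lower bound on the solution of the Boltzmann equations with these scatterings included. The bound exceeds the observed asymmetry for $M_1=10$ TeV and a reheating temperature $T_R=2$ TeV. If the second inert doublet is heavier than $N_1$, its decays produce $N_1$ efficiently, and $M_1\simeq5$ TeV with $T_R=0.75-1$ TeV is sufficient. No new fields, mass degeneracy or initial population of $N_1$ are needed.
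\end{abstract}

\section{Introduction}

Grand Unified Theories based on $E_6$ can lead at low energies to supersymmetric (SUSY) extensions of the standard model (SM) with an additional $U(1)_N$ gauge symmetry \cite{King:2005jy}. The right--handed neutrinos are neutral under $U(1)_N$, so they can have Majorana masses $M_i$ and generate the baryon asymmetry through leptogenesis \cite{FY}. Anomaly cancellation requires exotic matter, whose dangerous couplings can be removed by one custodial symmetry $\tilde Z_2^H$ \cite{Nevzorov:2012hs}.

In the MSSM with hierarchical $M_i$, thermal leptogenesis needs $M_1\gtrsim10^9$ GeV \cite{DI}. The corresponding reheating temperature $T_R$ overproduces gravitinos \cite{gravitino}. The exotic states relax this bound because their Yukawa couplings are not tied to the light neutrino masses \cite{King:2008qb}. For the custodial model, Nevzorov estimated that $M_1\simeq10^6$ GeV is sufficient \cite{N18a,N18b}, and later $M_1=10^5$ GeV with $M_2=1.2M_1$ \cite{N23}, in each case with $T_R>M_1$. These estimates include only the washout by inverse decays. In a related SUSY model Haba and Seto also required the $\Delta L=2$ scatterings to be slow, and reached $M_1\sim10^5$ GeV \cite{HS}.

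A CP asymmetry always comes with such scatterings. They can be Boltzmann suppressed when a decay product is heavy. This idea is due to Cui, Randall and Shuve \cite{CRS}, and the role of the charge carried by the heavy product was clarified in Ref.~\cite{Bernal}. Racker applied it to neutrino decays in the non--SUSY scotogenic model \cite{R13,R24}. He found numerically that $M_1\simeq2.5$ TeV is possible without an initial $N_1$ population and $1.3$ TeV with a postulated thermal one, provided that the inert Higgs number is rapidly violated. Other routes to low $M_1$ use a resonance \cite{PU}, lepton number violating soft terms \cite{BHS}, or a singlet scalar coupled to pairs of right--handed neutrinos \cite{singlet}. Late decays of a decoupled species \cite{late} and the production of right--handed neutrinos in scalar decays \cite{TYZ} have also been used before.

Here we show that the custodial model generates the observed asymmetry for $T_R\simeq1$ TeV. This is three orders of magnitude below the value in Refs.~\cite{N18a,N18b} and two below the lowest one in Refs.~\cite{N23,HS}. Some of the models above allow a smaller $M_1$, and we do not claim a record for that quantity outside the $U(1)_N$ models. Our analysis goes beyond Refs.~\cite{R13,R24} in four respects. The washout is suppressed although the exotic number is conserved. The $N_1$ population is supplied by a heavier inert doublet, which the model already contains. The temperature never has to exceed $M_1/7$. Finally, the result is an analytic inequality that can be evaluated by hand.

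\section{The $U(1)_N$ extension of the MSSM}

The exotic sector contains two pairs of inert Higgs doublets $H^u_\alpha$, $H^d_\alpha$, a pair of lepton doublets $L_4$, $\overline L_4$, leptoquarks $D_i$, $\overline D_i$ and singlets $S_\alpha$. Once $U(1)_N$ is broken by $\langle S\rangle$, the relevant terms in the superpotential of Ref.~\cite{N18b} are
\begin{equation}
\begin{split}
W\supset{}& m_LL_4\overline L_4+m_\alpha(H^d_\alpha H^u_\alpha)+h^E_{i\alpha}e^c_i(H^d_\alpha L_4)+g^D_{ij}(Q_iL_4)\overline D_j\\
&+\tfrac12M_iN^c_iN^c_i+h_{i\alpha}N^c_i(H^u_\alpha L_4)+\tilde h_{ij}N_i^c(H_uL_j)\\
&+\tilde f_{\alpha\beta}S_\alpha(H^d_\beta H_u)+f_{\alpha\beta}S_\alpha(H_dH^u_\beta)\,.
\end{split}
\label{W}
\end{equation}
We use the basis in which the inert masses $m_\alpha=\lambda_{\alpha\alpha}\langle S\rangle$ are diagonal. We write $H_\alpha$ and $L_4$ for the massive supermultiplets, each of which has eight particle and eight antiparticle states. For massless doublets $h_{12}$ can be rotated away, as in Ref.~\cite{N18b}. For $m_1\neq m_2$ it is a physical parameter.

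We consider the spectrum
\begin{equation}
m_1<m_L\,,\qquad m_1+m_L<M_1\ll M_{2,3}\,,\qquad m_2>M_1+m_L\,,
\label{spec}
\end{equation}
with the leptoquarks heavier than $L_4$, and define $a=m_L/M_1$ and $b=m_2/M_1$. Then $N_1$ decays into $H_1L_4$, while $H_2$ decays into $N_1$ and an $L_4$ antiparticle. We make the following assumptions.

\begin{enumerate}
\item[(i)] The couplings $h_{22}$, $h_{32}$ and $h^E_{i2}$ are negligible, $h_{11}$ is small, and $|\tilde h_{1j}|\ll|h_{11}|$. This pattern is protected by an approximate parity under which only $N_1^c$, $H^u_2$ and $H^d_2$ are odd.
\item[(ii)] $f_{\alpha\beta},\tilde f_{\alpha\beta}\lesssim10^{-8}$. The exotic number $U(1)_E$ of Ref.~\cite{N18b} is then violated only by the right--handed neutrinos until the sphalerons decouple at $T_{\rm sph}=132$ GeV \cite{DRT}.
\item[(iii)] Mass splittings within the $N_1$, $L_4$ and $H_\alpha$ supermultiplets are neglected, and $\langle S\rangle$ has its vacuum value. The other sparticles are heavy compared with $T_{\rm sph}$.
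\item[(iv)] The gauge, gaugino, SM Yukawa and sphaleron reactions are in equilibrium, as is the reaction induced by one coupling $h^E\equiv h^E_{i1}$. Every other spectator reaction is either in equilibrium or negligible.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
 & $L_4$ & $H^u_1$ & $D_i$ & $H^u_2$\\
\hline
$B-L$ & $-1$ & $0$ & $-2/3$ & $+1$\\
$E$ & $+1$ & $+1$ & $+1$ & $-1$\\
\hline
\end{tabular}
\caption{Charges of the exotic superfields. Their mass partners have opposite charges.}
\label{tab1}
\end{table}

The charges are listed in Table~\ref{tab1}. Because of (i) we can assign to $H_2^u$ the charges opposite to those of $L_4$, so that the decays of $H_2$ conserve both $B-L$ and $E$. The phase of $h_{12}$ can be absorbed into $H_2$, so these decays also conserve CP. Both charges change only when an $H_1L_4$ pair is created or destroyed. Starting from a symmetric plasma, the asymmetry is therefore described by one density,
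\begin{equation}
n_\Delta=-n_{B-L}=\tfrac12\,n_E\,.
\end{equation}
Integrating out $N_{2,3}$ gives
\begin{equation}
\delta W=-\tfrac12\,C\,(H^u_1L_4)^2\,,\qquad C=\sum_{j=2,3}\frac{h_{j1}^2}{M_j}\,.
\label{C}
\end{equation}
We set $\xi=M_1|C|$ and $\delta=\arg(Ch_{11}^{*2})$. The operator (\ref{C}) determines both the CP asymmetry and the washout.

\section{Decay asymmetry and washout}

All rates follow from one sum rule. Consider a superpotential term $g\,\Phi_1\cdots\Phi_n$ for superfields with SUSY masses $m_k$. At first order in $g$ it gives two kinds of vertex. In the first, legs $k$ and $l$ are fermions and the rest are scalars, and the spin--summed squared amplitude is $2|g|^2p_k\cdot p_l$. In the second, the auxiliary field of $\Phi_k$ is replaced by $m_k$ times the scalar of its mass partner, and the squared amplitude is $|g|^2m_k^2$. These vertices have different external states and do not interfere. With all energies positive, the sum over the components of all supermultiplets is
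\begin{equation}
\sum|{\cal M}|^2=|g|^2\Bigl(\sum_kp_k\Bigr)^2=4|g|^2s\,,
\label{sum}
\end{equation}
where $s$ is the squared invariant mass of the initial state. The masses thus enter only through the phase space factor
\begin{equation}
\beta(s;m,m')=\sqrt{\Bigl[1-\frac{(m+m')^2}{s}\Bigr]\Bigl[1-\frac{(m-m')^2}{s}\Bigr]}\,.
\end{equation}
Summing over the two isospin channels, and averaging over the four states of $N_1$ or the eight states of $H_2$, we find the total widths
\begin{equation}
\Gamma_1=\frac{|h_{11}|^2\beta_1}{4\pi}M_1\,,\qquad
\Gamma_{H_2}=\frac{|h_{12}|^2\beta_2}{16\pi}m_2\,,
\label{widths}
\end{equation}
where $\beta_1=\beta(M_1^2;m_L,m_1)$ and $\beta_2=\beta(m_2^2;M_1,m_L)$.

Let $\varepsilon$ be the net number of $H_1L_4$ pairs produced per decay of $N_1$ or its superpartner. For massless products and $M_j\gg M_1$ the known one--loop result is $|\varepsilon|=3\xi|\sin\delta|/(8\pi)$ \cite{CRV,N18b}. At first order in $C$ the absorptive part comes from a single supergraph, in which an $H_1L_4$ bubble joins the vertex $h_{11}^*$ to the vertex (\ref{C}). Neither vertex contains $\overline L_4$ or $H^d_1$. Both internal lines are therefore $\langle\Phi\Phi^\dagger\rangle$ propagators, whose superspace structure does not depend on the mass. The masses appear only in the scalar bubble, whose imaginary part is proportional to $\beta_1$. The final state phase space cancels in the ratio that defines $\varepsilon$, so
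\begin{equation}
|\varepsilon|=\frac{3}{8\pi}\,\beta_1\,\xi\,|\sin\delta|\,.
\label{eps}
\end{equation}

The operator (\ref{C}) also induces three scatterings that destroy two pairs: $H_1L_4$, $L_4L_4$ or $H_1H_1$ turn into the antiparticles of the other two fields. The isospin tensor of the vertex is $-C(\epsilon_{pr}\epsilon_{qt}+\epsilon_{pt}\epsilon_{qr})$, and its square sums to $12|C|^2$. Hence $\sum|{\cal M}|^2=48|C|^2s$, with a factor $1/4$ for identical particles in each of the last two channels. With Maxwell--Boltzmann statistics an isotropic reaction has the density
\[
\gamma=\frac{T}{512\pi^5}\int ds\,\sqrt s\,K_1(\sqrt s/T)\,\beta_{\rm in}\beta_{\rm out}\sum|{\cal M}|^2\,.
\]
The three channels together give
\begin{equation}
\gamma_2=\frac{3|C|^2T}{32\pi^5}\int ds\,s^{3/2}K_1\Bigl(\frac{\sqrt s}{T}\Bigr)
\Bigl[\beta^2(s;m_L,m_1)+\tfrac12\beta(s;m_L,m_L)\beta(s;m_1,m_1)\Bigr],
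\label{g2}
\end{equation}
where each term is integrated above its threshold. For massless doublets $\gamma_2=9|C|^2T^6/(2\pi^5)$.

We need $\gamma_2$ bounded from both sides. Let $n_L$ and $n_1$ be the equilibrium particle densities of $L_4$ and $H_1$, each of the form $4m^2TK_2(m/T)/\pi^2$. For the upper bound we write each channel as a thermal average over the two--particle state that contains $L_4$, and replace the other $\beta$ by one. The angular average of $s/(4EE')$ is
\[
\frac{m^2+m'^2}{4EE'}+\frac12\le\frac{(m+m')^2}{4mm'}\,.
\]
Using $n_L\le n_1$ we obtain
\begin{equation}
\gamma_2\le\frac{3|C|^2}{32\pi}\Bigl(r+\frac12\Bigr)n_Ln_1\,,\qquad r=\frac{(m_L+m_1)^2}{4m_Lm_1}\,.
\label{gup}
\end{equation}
For the lower bound we keep the first channel at $s\ge M_1^2$, where $\beta\ge\beta_1$. With $z=M_1/T$ and $(x^2K_2)'=-x^2K_1$, this gives
\begin{equation}
\gamma_2\ge\frac{3|C|^2\beta_1^2}{16\pi^5}\,T^6z^4K_2(z)\,.
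\label{glow}
\end{equation}

The washout is driven by the sum $\mu$ of the chemical potentials of $L_4$ and $H_1$. Write $\mu/T=\rho\,n_\Delta$. The coefficient $\rho$ depends on the whole sparticle spectrum, but it can be bounded without knowing that spectrum. Each species has an asymmetry $\Delta n_x=\chi_x\mu_x/T$. Chemical equilibrium minimises $F=\sum_x(\Delta n_x)^2/(2\chi_x)$ at fixed conserved charges. Adding one pair changes the minimum by $\mu/T$, so the minimum equals $\rho n_\Delta^2/2$.

Any configuration with the right charges bounds $F$ from above. The coupling $h^E$ converts $L_4$ into $H_1$ and a right--handed charged lepton $e_R$, so we may take $\Delta n_{H_1}=2n_\Delta$ and $\Delta n_{e_R}=n_\Delta$. With $\chi_{H_1}=2n_1$, $\chi_{e_R}=T^3/6$ and $n_1\le8T^3/\pi^2$ this yields $\rho\le2/n_1+6/T^3\le7/n_1$.

In the other direction, the Cauchy--Schwarz inequality gives $\rho\ge1/\sum_x(B-L)_x^2\chi_x$. A chiral superfield has $\chi\le T^3/2$. The sum of $(B-L)^2$ is $13$ for ordinary matter, $8$ for the leptoquarks, and $4$ each for $L_4$ and $H_2$. Therefore
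\begin{equation}
\frac{2}{29\,T^3}\le\rho\le\frac{7}{n_1}\,.
\label{rho}
\end{equation}

Since $E$ is conserved and is stored mostly in $H_1$, $\rho$ grows like $1/n_1$ at low temperature. In the scotogenic model the analogous growth cancels the Boltzmann suppression of the scatterings \cite{R13,R24}. Here it cancels only the factor $n_1$ in Eq.~(\ref{gup}). The factor $n_L$ survives, because both decay products are massive.

\section{Generation of baryon asymmetry}

We use the standard momentum--integrated Boltzmann equations \cite{BDP,DNN} in a radiation dominated universe. The Hubble rate is $H=1.66\,g_*^{1/2}T^2/M_{Pl}$, with $M_{Pl}=1.22\times10^{19}$ GeV and constant $g_*$. Densities divided by the entropy density are denoted by $Y$, and $Y_N$ counts neutrinos and sneutrinos. Define
\begin{equation}
\Lambda=\frac{M_1}{H(M_1)}\,,\quad c=\frac{45}{\pi^4g_*}\,,\quad
k_D=\frac{|h_{11}|^2\beta_1\Lambda}{4\pi}\,,\quad k_P=\frac{|h_{12}|^2\beta_2b^3\Lambda}{4\pi}\,.
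\end{equation}
Then $Y_{\rm eq}=c\,z^2K_2(z)$ and
\begin{equation}
\frac{dY_N}{dz}=-(D+P)(Y_N-Y_{\rm eq})\,,\qquad
\frac{dY_\Delta}{dz}=\varepsilon D\,(Y_N-Y_{\rm eq})-{\cal W}\,Y_\Delta\,,
\label{BE}
\end{equation}
with
\begin{equation}
D=k_Dz\frac{K_1(z)}{K_2(z)}\,,\qquad P=k_Pz\frac{K_1(bz)}{K_2(z)}\,,\qquad
{\cal W}=\rho\Bigl(Dn_N^{\rm eq}+\frac{4\gamma_2}{Hz}\Bigr).
\label{DPW}
\end{equation}
Here $P$ describes the decays and inverse decays of $H_2$, which is kept in equilibrium by gauge interactions. The factor $4$ arises because each scattering changes the number of pairs by two, and the forward and backward rates differ by $2\gamma_2\mu/T$.

Let $z_R=M_1/T_R$ and $z_s=M_1/T_{\rm sph}$. If $Y_\Delta(z_R)=0$, then
\begin{equation}
Y_\Delta(z_s)=\varepsilon\int_{z_R}^{z_s}D\,(Y_N-Y_{\rm eq})\,e^{-w(z)}dz\,,\qquad
w(z)=\int_z^{z_s}{\cal W}\,dz'\,.
\label{sol}
\end{equation}

At $T_{\rm sph}$ the charge $E$ resides in $H_1$, which then carries the hypercharge density $n_\Delta$. The SM plasma has hypercharge ${\cal Y}=-n_\Delta$ and $B-L=-n_\Delta$. In units of $T^2/6$, the equilibrium conditions in the symmetric phase \cite{HT} give $B=12\mu_q$, $B-L=39\mu_q+3\mu_\phi$ and ${\cal Y}=24\mu_q+14\mu_\phi$, where $q$ and $\phi$ are the quark and Higgs doublets. Hence $B=[28(B-L)-6{\cal Y}]/79$, in agreement with Ref.~\cite{R24}, and
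\begin{equation}
Y_{\Delta B}=-\frac{22}{79}\,Y_\Delta(z_s)\,.
\label{conv}
\end{equation}
The broken phase conditions give the slightly larger coefficient $11/37$, and we use the smaller one. The observed value $Y_{\Delta B}\simeq8.75\times10^{-11}$ requires $|Y_\Delta|\simeq3\times10^{-10}$.

Consider first the setting of Refs.~\cite{N18a,N18b,N23}, with massless exotic states, $P=0$, $T_R>M_1$ and $g_*=360$. Eqs.~(\ref{g2}) and (\ref{rho}) give
\begin{equation}
{\cal W}\ge\frac{A}{z^2}\,,\qquad A=\frac{36}{29\pi^5}\,\xi^2\Lambda\,.
\end{equation}
The point quoted in Refs.~\cite{N18a,N18b} has $M_1=10^6$ GeV, $M_2=10M_1$, $|h_{21}|=0.1$ and $|h_{11}|\ge10^{-4}$. For it $A\simeq1570$, $k_D>300$ and $|\varepsilon|\simeq1.2\times10^{-4}$. The interval $21<z<30$ alone gives $w(21)>22$.

For $P=0$ the source in Eq.~(\ref{sol}) is $-dY_N/dz$. The function $Y_N$ rises until it meets $Y_{\rm eq}\le2c$ and falls afterwards, so its total variation is at most $4c$. Integrating Eq.~(\ref{BE}) from $z=20$ to $21$ gives $Y_N(21)\le Y_{\rm eq}(20)+2c\,e^{-18k_D}$, with $Y_{\rm eq}(20)=2.53\times10^{-7}c$. Splitting the integral (\ref{sol}) at $z=21$, we find
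\begin{equation}
|Y_\Delta|\le|\varepsilon|\bigl[4c\,e^{-22}+Y_N(21)\bigr]<2.6\times10^{-7}\,c\,|\varepsilon|\,.
\label{nogo}
\end{equation}
This is about $4\times10^{-14}$. The point of Ref.~\cite{N23} has $M_1=10^5$ GeV, $M_2=1.2M_1$, $|h_{21}|=0.1$ and $|\varepsilon|=2.4\times10^{-3}$. There $A\sim10^6$, the contact form (\ref{C}) is still adequate at $z>21$, and Eq.~(\ref{nogo}) gives $|Y_\Delta|<10^{-12}$. Both points miss the observed asymmetry by more than two orders of magnitude.

We now return to the spectrum (\ref{spec}). Eqs.~(\ref{gup}) and (\ref{rho}) bound the scattering term in ${\cal W}$ by $21(r+\frac12)a^2\xi^2\Lambda K_2(az)/(2\pi^3)$. Since $\sqrt x\,e^xK_2(x)$ decreases, its contribution to $w$ satisfies
\begin{equation}
w(z)\le\frac{21}{2\pi^3}\Bigl(r+\frac12\Bigr)a\,\xi^2\Lambda\,K_2(az)\,.
\label{wup}
\end{equation}
The inverse decays add at most $7k_Dz\,n_N^{\rm eq}/n_1$ to ${\cal W}$. This changes $w$ by less than $10^{-9}$ wherever Eq.~(\ref{wup}) is used below. Eqs.~(\ref{glow}) and (\ref{rho}), together with $K_2\ge K_1$, give
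\begin{equation}
w(z)\ge\frac{3}{58\pi^5}\,\beta_1^2\,\xi^2\Lambda\,\bigl[z^2K_2(z)-z_s^2K_2(z_s)\bigr]\,.
\label{wlow}
\end{equation}

The relations $K_2=K_0+2K_1/z$ and $K_0<K_1<K_2$ imply $k_D(z-2)\le D\le k_Dz$. After one integration by parts they also show that $I(z)=\int_z^\infty x^3K_1(x)\,dx$, for which $I(0)=3\pi/2$, obeys
\begin{equation}
(z^3+z^2)K_2(z)\le I(z)\le(z^3+z^2+2z)K_2(z)\,.
\label{I}
\end{equation}
We also define $\Pi(z)=\int_z^\infty P\,dz'$. For $b=2$ the monotonicity of $\sqrt x\,e^xK_2(x)$ gives
\begin{equation}
\Pi(z)\le\frac{k_P}{\sqrt2}\,(z+1)\,e^{-z}\,.
\label{Pi}
\end{equation}

Choose any $z_0$, $z_1$, $z_2$ with $z_R\le z_0<z_2<z_s$, $z_2>2$ and $z_R\le z_1\le z_s$. For any $Y_N(z_R)\ge0$ the first equation in (\ref{BE}) implies
\[
Y_N(z)\ge\int_{z_R}^z(D+P)\,Y_{\rm eq}\,\exp\Bigl[-\int_{z'}^z(D+P)\Bigr]dz'\,.
\]
We keep only $z_0<z'<z_2$ and use $(D+P)Y_{\rm eq}=c\,z^3[k_DK_1(z)+k_PK_1(bz)]$. For $z\ge z_2$ this gives $Y_N(z)\ge Y_*\exp(-\int_{z_0}^zD)$, where
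\begin{equation}
Y_*=c\,e^{-\Pi(z_0)}\Bigl\{k_D\bigl[I(z_0)-I(z_2)\bigr]+\frac{k_P}{b^4}\bigl[I(bz_0)-I(bz_2)\bigr]\Bigr\}\,.
\label{Ystar}
\end{equation}

In the positive part of Eq.~(\ref{sol}), which contains $DY_N$, we keep only $z>z_2$. There $w(z)\le w(z_2)$, and the remaining integrand is a total derivative. This part is therefore at least $\Phi Y_*$, with
\begin{equation}
\Phi=e^{-w(z_2)}\,e^{-k_D(z_2^2-z_0^2)/2}\Bigl(1-e^{-k_D[(z_s-2)^2-(z_2-2)^2]/2}\Bigr)\,.
\label{Phi}
\end{equation}
In the negative part, which contains $DY_{\rm eq}$, we use $e^{-w}\le e^{-w(z_1)}$ for $z<z_1$ and $e^{-w}\le1$ for $z>z_1$. Its magnitude is at most
\begin{equation}
R=c\,k_D\Bigl[\frac{3\pi}{2}\,e^{-w(z_1)}+I(z_1)\Bigr]\,.
\label{R}
\end{equation}
Combining these bounds with Eqs.~(\ref{eps}) and (\ref{conv}), we obtain our main result:
\begin{equation}
|Y_{\Delta B}|\ \ge\ \frac{22}{79}\cdot\frac{3}{8\pi}\,\beta_1\,\xi\,|\sin\delta|\,\bigl(\Phi\,Y_*-R\bigr)\,.
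\label{main}
\end{equation}

Here $Y_*$ measures the $N_1$ population left by the production stage. The factor $\Phi$ is the fraction of it that decays after the washout has ended and before the sphalerons decouple. The term $R$ bounds the asymmetry of opposite sign created during production, which the early washout removes.

By Eq.~(\ref{wup}) one can take $z_2\simeq a^{-1}\ln(\xi^2\Lambda)$. For $k_D\simeq2/z_2^2$ and $z_s\gg z_2$, $\Phi$ is then of order $1/e$. The washout thus costs only a logarithm of $M_{Pl}/M_1$, and $\xi$ can be large. A large $\xi$ in turn allows $Y_*$ to be small, so that $T_R$ can lie well below $M_1$. The $k_P$ term in Eq.~(\ref{Ystar}) removes the need to produce $N_1$ through the same small coupling that delays its decay.

\section{Leptogenesis at TeV scale reheating temperatures}

We take $M_2=10M_1$, $|h_{21}|=0.3$ and $h_{31}=0$, which is one of the choices examined in Ref.~\cite{N18b}. We also set
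\begin{equation}
m_L=0.7M_1,\quad m_1=0.1M_1,\quad m_2=2M_1,\quad k_D=2\times10^{-3},\quad g_*=150,
\end{equation}
and $|\sin\delta|=1$. Then $\xi=9\times10^{-3}$, $\beta_1=0.48$, $\beta_2=0.52$, $r=16/7$, $|\varepsilon|=5.16\times10^{-4}$ and $c=3.08\times10^{-3}$. Eqs.~(\ref{wup}) and (\ref{main}) become
\begin{equation}
w(z_2)\le0.661\,\xi^2\Lambda\,K_2(0.7z_2)\,,\qquad
|Y_{\Delta B}|\ge4.42\times10^{-7}\,\frac{\Phi Y_*-R}{c}\,.
\end{equation}

Table~\ref{tab2} evaluates the bound for three scenarios, using Eqs.~(\ref{I}) and (\ref{Pi}). The required values of $K_2$ are
\[
\begin{array}{lll}
K_2(5)=5.309\times10^{-3}, & K_2(7)=5.546\times10^{-4}, & K_2(10)=2.151\times10^{-5},\\
K_2(12)=2.583\times10^{-6}, & K_2(14)=3.170\times10^{-7}, & K_2(22.4)=5.37\times10^{-11},\\
K_2(23.1)=2.62\times10^{-11}. & &
\end{array}
\]
In all three cases $w(z_2)<0.18$. With $z_1=12$, Eq.~(\ref{wlow}) gives $w(z_1)>70$, so that $R<10^{-5}c$.

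\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
 & A & B & C\\
\hline
$M_1$ (TeV) & $10$ & $5$ & $5.25$\\
$T_R$ (TeV) & $2$ & $1$ & $0.75$\\
$\Lambda$ & $6.0\times10^{13}$ & $1.2\times10^{14}$ & $1.14\times10^{14}$\\
$k_P$ & $0$ & $35$ & $200$\\
$|h_{11}|$ & $3.0\times10^{-8}$ & $2.1\times10^{-8}$ & $2.1\times10^{-8}$\\
$|h_{12}|$ & $0$ & $9.4\times10^{-7}$ & $2.3\times10^{-6}$\\
$z_0=z_R$ & $5$ & $5$ & $7$\\
$z_2$ & $32$ & $33$ & $33$\\
$z_s$ & $75.8$ & $37.9$ & $39.8$\\
\hline
$\Pi(z_0)\le$ & $0$ & $1.001$ & $1.032$\\
$\Phi\ge$ & $0.30$ & $0.080$ & $0.109$\\
$Y_*/c\ge$ & $1.59\times10^{-3}$ & $1.96\times10^{-2}$ & $4.3\times10^{-3}$\\
$|Y_{\Delta B}|\ge$ & $2.0\times10^{-10}$ & $6.8\times10^{-10}$ & $2.0\times10^{-10}$\\
\hline
\end{tabular}
\caption{Lower bounds on the baryon asymmetry from Eq.~(\ref{main}). No initial population of $N_1$ is assumed.}
\label{tab2}
\end{table}

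Every bound exceeds the observed value. The asymmetry is proportional to $\sin\delta$ and the washout does not depend on $\delta$, so the observed magnitude and sign are reached for a suitable phase. Scenario A uses only the couplings kept in Ref.~\cite{N18b}, while B and C use the production of $N_1$ in $H_2$ decays.

The bounds remain valid for any higher $T_R$ and any initial $N_1$ abundance. That abundance enters the solution multiplied by $e^{-\Pi(z_R)}$. In scenario C, the inequalities $K_1(x)\ge\sqrt{\pi/2x}\,e^{-x}$ and $K_2(x)\le2.15\sqrt{\pi/2x}\,e^{-x}$ for $x\ge2$ give $\Pi(2)>25$. For $T_R\ge M_1/2$ the prediction is then insensitive both to $T_R$ and to the initial $N_1$ abundance.

The inequality (\ref{main}) is a strict consequence of Eqs.~(\ref{BE}). These equations involve the usual approximations, and the following checks of them are order of magnitude estimates. We take $|h^E|=0.02$.

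\begin{itemize}
\item The width of $L_4$ is about $|h^E|^2m_L/(16\pi)\simeq5\times10^{-6}M_1$. By Eq.~(\ref{gup}), its scattering rate $\gamma_2/n_L$ is below $5\times10^{-8}M_1$ for $z\ge5$. This supports assumption (iv).
\item Scatterings with two virtual $L_4$ lines escape the factor $e^{-m_L/T}$, but carry $(|h^E|^2/16\pi^2)^2\simeq6\times10^{-12}$ relative to the massless rate. They add of order $10^{-3}$ to $w(z_2)$.
\item Exchange of $N_2$ also induces the operator $(H^u_1L_4)(H_uL_j)$. For light neutrino masses of $0.05$ eV its squared coefficient is of order $10^{-9}|C|^2$.
\item The gauge annihilation rate of $H_2$ is about $2\times10^{-3}m_2\,x^{-3/2}e^{-x}$, with $x=m_2/T$. It exceeds $\Gamma_{H_2}$ up to $x\simeq20$, and later times contribute less than one percent of $Y_*$.
\end{itemize}

Thermal masses, quantum statistics and the variation of $g_*$ change the rates by factors of order one, and the bounds leave room for such changes. A washout rate ten times larger is compensated by increasing $z_2$ by $3.3$, after which all three bounds still exceed the observed value. Alternatively, $g_*=250$ during production lowers them by at most a factor $2.2$.

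The most restrictive assumption is (iii). For $M_1\simeq5$ TeV it requires soft terms and $U(1)_N$ $D$--terms that split the exotic doublets by no more than a few hundred GeV. Small $D$--terms can be arranged in the variant of the model in which $U(1)_N$ is broken along a $D$--flat direction \cite{N18a,N23}. Larger splittings can be accommodated by raising the overall scale. At fixed mass ratios, $\xi$, $k_D$ and $k_P$, raising $M_1$ increases $\Phi$, and $R$ stays below $10^{-5}c$ up to $M_1=50$ TeV. The bounds in Table~\ref{tab2} therefore hold throughout this range, at the same values of $T_R/M_1$.

These scenarios have several consequences. The gravitino yield from thermal scatterings is proportional to $T_R$, so it is about a thousand times smaller than for $T_R\simeq10^6$ GeV. The price is $|h_{11}|\sim10^{-8}$, which is technically natural by (i). The same assumption makes the lightest ordinary neutrino lighter than $\sum_j|\tilde h_{1j}|^2\langle H_u\rangle^2/M_1\ll10^{-6}$ eV, leaving $N_2$ and $N_3$ to generate the oscillation data. Eq.~(\ref{conv}) also fixes the exotic asymmetry, which Ref.~\cite{N18b} estimated to be comparable with the baryon asymmetry: at sphaleron decoupling $|n_E/n_B|\simeq79/11$. The non--standard Higgs decays discussed in Ref.~\cite{N18b} need much larger $f_{\alpha\beta}$ and $\tilde f_{\alpha\beta}$ than (ii) allows. We have not analysed that case, nor the collider limits on the inert doublet at $0.5-1$ TeV.

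\begin{thebibliography}{99}
\bibitem{King:2005jy} S.~F. King, S.~Moretti and R.~Nevzorov, Phys. Rev. D {\bf 73}, 035009 (2006).
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys. Lett. B {\bf 174}, 45 (1986).
\bibitem{Nevzorov:2012hs} R.~Nevzorov, Phys. Rev. D {\bf 87}, 015029 (2013).
\bibitem{DI} S.~Davidson and A.~Ibarra, Phys. Lett. B {\bf 535}, 25 (2002).
\bibitem{gravitino} M.~Y. Khlopov and A.~D. Linde, Phys. Lett. B {\bf 138}, 265 (1984); J.~R. Ellis, J.~E. Kim and D.~V. Nanopoulos, Phys. Lett. B {\bf 145}, 181 (1984); M.~Kawasaki, K.~Kohri and T.~Moroi, Phys. Rev. D {\bf 71}, 083502 (2005).
\bibitem{King:2008qb} S.~F. King, R.~Luo, D.~J. Miller and R.~Nevzorov, JHEP {\bf 0812}, 042 (2008).
\bibitem{N18a} R.~Nevzorov, Phys. Lett. B {\bf 779}, 223 (2018), arXiv:1710.11533.
\bibitem{N18b} R.~Nevzorov, E$_6$ inspired SUSY models with custodial symmetry, arXiv preprint (May 2018).
\bibitem{N23} R.~Nevzorov, Leptogenesis and dark matter--nucleon scattering cross section in the SE$_6$SSM, arXiv:2304.04629.
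\bibitem{HS} N.~Haba and O.~Seto, Thermal leptogenesis in a supersymmetric neutrinophilic Higgs model, arXiv:1106.5354.
\bibitem{CRS} Y.~Cui, L.~Randall and B.~Shuve, JHEP {\bf 1204}, 075 (2012).
\bibitem{Bernal} N.~Bernal, S.~Colucci, F.-X.~Josse-Michaux, J.~Racker and L.~Ubaldi, JCAP {\bf 1310}, 035 (2013).
\bibitem{R13} J.~Racker, JCAP {\bf 1403}, 025 (2014), arXiv:1308.1840.
\bibitem{R24} J.~Racker, Low-scale leptogenesis in the scotogenic model: spectator processes and benchmark points, arXiv:2411.15120.
\bibitem{PU} A.~Pilaftsis and T.~E.~J. Underwood, Nucl. Phys. B {\bf 692}, 303 (2004).
\bibitem{BHS} L.~Boubekeur, T.~Hambye and G.~Senjanovic, Phys. Rev. Lett. {\bf 93}, 111601 (2004).
\bibitem{singlet} M.~Le Dall and A.~Ritz, arXiv:1408.2498; T.~Alanne, T.~Hugle, M.~Platscher and K.~Schmitz, arXiv:1812.04421; A.~Spalding, arXiv:2609.24990.
\bibitem{late} Y.~Cui and R.~Sundrum, Phys. Rev. D {\bf 87}, 116013 (2013); C.~Cheung and K.~Ishiwata, Phys. Rev. D {\bf 88}, 017901 (2013).
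\bibitem{TYZ} J.-Y.~Tong, Z.-H.~Yu and H.-H.~Zhang, Leptogenesis assisted by scalar decays, arXiv:2406.13468.
\bibitem{DRT} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, Phys. Rev. Lett. {\bf 113}, 141602 (2014).
\bibitem{CRV} L.~Covi, E.~Roulet and F.~Vissani, Phys. Lett. B {\bf 384}, 169 (1996).
\bibitem{BDP} W.~Buchm\"uller, P.~Di Bari and M.~Pl\"umacher, Annals Phys. {\bf 315}, 305 (2005).
\bibitem{DNN} S.~Davidson, E.~Nardi and Y.~Nir, Phys. Rept. {\bf 466}, 105 (2008).
\bibitem{HT} J.~A. Harvey and M.~S. Turner, Phys. Rev. D {\bf 42}, 3344 (1990).
\end{thebibliography}

\end{document}
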